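\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Spectral disjointness of rescalings]{A second moment proof of spectral disjointness of rescalings for some surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37E35, 37A10, 37A30}

\begin{document}

\begin{abstract}
Berk and Kanigowski showed that distinct integer rescalings of a special flow are spectrally disjoint in two settings:
\begin{enumerate}
\item the base is a typical rotation and the roof has a symmetric logarithmic singularity;
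\item the base is a typical interval exchange and the roof is piecewise linear with non-zero slope, or is a typical step function with one extra jump.
\end{enumerate}
We give a short common proof. It compares only the second moments of two limit distributions. In every case the comparison follows from one identity for Birkhoff sums of the sawtooth function over a rotation.
\end{abstract}

\maketitle

\section{Introduction}

A measure preserving flow $\{T_t\}_{t\in\R}$ can be compared with its \emph{rescalings} $\{T_{Kt}\}_{t\in\R}$. One may ask whether two rescalings are isomorphic, whether they have a non-trivial joining, or whether their spectra overlap. \emph{Spectral disjointness} excludes all three possibilities. Berk and Kanigowski \cite{BK} established it for two classes of special flows that model flows on surfaces. The purpose of this paper is to give a simpler proof of both of their main theorems.

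\begin{theorem}\label{thm:log}
Let $f:\T\to\R_{>0}$ have the form
\[
f(x)=-C\log x-C\log(1-x)+g(x),
\]
with $C>0$ and $g$ absolutely continuous on $\T$. Let $\alpha$ be an irrational number such that arbitrarily large integers occur infinitely often among its partial quotients; almost every $\alpha$ has this property. Then the special flow under $f$ over the rotation by $\alpha$ has spectrally disjoint rescalings $\{T^f_{Kt}\}$ and $\{T^f_{Lt}\}$ for all distinct $K,L\in\N$.
\end{theorem}

In \cite{BK} this is proved for $g\in C^3(\T)$ and almost every $\alpha$. The second theorem concerns interval exchange transformations (IETs).

\begin{theorem}\label{thm:iet}
In every Rauzy class of irreducible permutations of $d\ge2$ letters, almost every IET $T$ has the following property. The flows $\{T^f_{Kt}\}$ and $\{T^f_{Lt}\}$ are spectrally disjoint for all distinct $K,L\in\N$
\begin{enumerate}
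\item[(i)] for almost every $\beta\in[0,1)$ and almost every positive step function $f$ that jumps at $\beta$ and possibly at endpoints of the exchanged intervals;
\item[(ii)] for every positive $f$ that is affine on each exchanged interval, with a common slope $\kappa\ne0$.
\end{enumerate}
More precisely, in \textup{(i)} the exceptional set of $\beta$ depends only on $T$. For any other $\beta$ and for \emph{every} $f$ as in \textup{(i)}, the conclusion holds if and only if $T^f$ is weakly mixing. Moreover, $T^{f+c}$ is weakly mixing for all but countably many $c>-\min f$.
\end{theorem}

The wording of (i) in \cite{BK} can also be read as a claim about every $f$. That reading is false. For $f=1+\one_{[\beta,1)}$ the flow has the eigenfunction $(x,s)\mapsto e^{2\pi is}$, so the two rescalings share the eigenvalue $2\pi KL$. The last part of Theorem~\ref{thm:iet} shows that eigenvalues are the only obstruction.

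We keep the general scheme of \cite{BK}. Along suitable times the Koopman operators converge weakly to an average of the flow, as discovered by Fr\k{a}czek and Lema\'nczyk \cite{FL03,FL05}. The averaging measure has an analytic Fourier transform. It is therefore enough to show that the measures obtained for $K$ and $L$ differ (see \cite[Section~3]{BK}, which builds on \cite{LW,ALR}). Two further ideas come from \cite{BK}. One is to use rigidity times $q$ whose displacement is a small but definite multiple of $1/q$. The other is to induce an IET so that two of its intervals dominate. Berk and Ulcigrai \cite{BU} have since used a related degeneration to a torus to prove Furstenberg disjointness of rescalings for locally Hamiltonian flows of higher genus.

Most of the work in \cite{BK} goes into distinguishing the two measures. We replace it by three observations.
\begin{itemize}
\item The difference of the second moments depends only on the \emph{increments} of the Birkhoff sum. For the sawtooth $\psi(y)=\{y\}-\frac12$ such an increment is a constant minus an indicator function (Lemma~\ref{lem:saw}). So the limit measures never have to be computed.
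\item The function $\log|2\sin\pi y|$ is the harmonic conjugate of $\pi\psi$, up to sign. Its Birkhoff sums thus have the same second moments as those of $\pi\psi$, and they have exponential tails by Zygmund's argument for conjugates of bounded functions \cite[Chapter~VII]{Z}. No estimates on derivatives, Ostrowski expansions or growth conditions on partial quotients are needed. (The use of Fourier coefficients of size $O(1/|k|)$ to bound such sums in $L^2$ goes back to \cite{ALMN}.)
\item On a circle of the right length, the induced IET is \emph{exactly} a rotation outside a tiny set, and the induced roof is essentially a combination of two sawtooth functions. This treats (i) and (ii) together and replaces the case analysis of orbits in the towers.
\end{itemize}
Weak mixing is known for the flows in Theorem~\ref{thm:log} and Theorem~\ref{thm:iet}(ii), see \cite{FL03} and \cite{Ka}. It follows from the same computation, so we prove it as well. The only substantial results that we quote are the standard facts on Rauzy--Veech induction listed in Section~\ref{sec:rv}.

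\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:def} fixes notation. Section~\ref{sec:crit} contains the disjointness criterion and the computation for the sawtooth. Theorem~\ref{thm:log} is proved in Section~\ref{sec:log} and Theorem~\ref{thm:iet} in Section~\ref{sec:iet}.

\section{Basic definitions}\label{sec:def}

\subsection{Spectral theory}
Let $\{T_t\}$ be an ergodic flow on a standard probability space, and put $U_tF=F\circ T_t$. Each $F\in L^2$ of mean zero has a spectral measure $\sigma_F$ on $\R$, defined by $\langle U_tF,F\rangle=\int e^{it\xi}\,d\sigma_F(\xi)$. The measures $\sigma_F$ are exactly the finite measures that are absolutely continuous with respect to the \emph{maximal spectral type} $\sigma$. The atoms of $\sigma$ are the non-zero eigenvalues, and the flow is \emph{weakly mixing} if there are none.

The maximal spectral type of $\{T_{mt}\}$ is the image $\sigma^{(m)}$ of $\sigma$ under $\xi\mapsto m\xi$. The rescalings by $K$ and $L$ are \emph{spectrally disjoint} if $\sigma^{(K)}\perp\sigma^{(L)}$. Weak mixing is necessary for this. Indeed, eigenvalues form a group, so an atom $\xi$ of $\sigma$ gives a common atom $KL\xi$. Throughout the paper we assume $1\le K<L$.

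\subsection{Rotations and interval exchanges}\label{sec:rv}
We identify $\T=\R/\Z$ with $[0,1)$, write $|E|$ for Lebesgue measure, and set
\[
S^\theta_N\varphi(y)=\sum_{0\le k<N}\varphi(y+k\theta).
\]
Let $p/q$ be a reduced fraction with $|\theta-p/q|<q^{-2}$. Then $\T$ can be cut into $q$ arcs of length $1/q$, each containing one of the points $y+k\theta$, $0\le k<q$. This gives the Denjoy--Koksma inequality
\begin{equation}\label{eq:DK}
\Big|S^\theta_q\varphi-q\int_\T\varphi\Big|\le\Var\varphi .
\end{equation}
If $p/q$ is a convergent of $\alpha$ and the next partial quotient is $k$, then
\begin{equation}\label{eq:cf}
\frac1{k+2}<q\,|q\alpha-p|<\frac1k .
\end{equation}
By ergodicity of the Gauss map, for almost every $\alpha$ each $k\in\N$ occurs infinitely often as a partial quotient.

An IET of $[0,1)$ is given by a permutation $\pi$ and a length vector $\lambda$ in the open unit simplex $\Lambda\subset\R^d$. Fix a Rauzy class $\mathfrak R$. On $\mathfrak R\times\Lambda$ we use the product of counting and Lebesgue measure. We need the following facts about Rauzy--Veech induction; see \cite{Vi} for an exposition.
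\begin{enumerate}
\item[(R1)] For almost every $T$ all iterates of the induction are defined. Each iterate is the first return map of $T$ to an interval $J=[0,|J|)$, and it exchanges $d$ subintervals $J_a$ with return times $h_a$. The \emph{levels} $T^jJ_a$, $0\le j<h_a$, are intervals that partition $[0,1)$. Each level lies in one of the intervals exchanged by $T$.
\item[(R2)] A path from $\pi'$ to $\pi''$ in the Rauzy graph has an invertible non-negative integer matrix $B$. For every positive vector $\lambda$, the induction takes $(\pi',B\lambda)$ along this path to $(\pi'',\lambda)$, and multiplies the row vector of return times by $B$ on the right. Every vertex is the end of a path whose matrix has positive entries.
\item[(R3)] (Rauzy \cite{Ra}) Some $\hat\pi\in\mathfrak R$ moves the first interval to the last place and the last interval to the first place.
\item[(R4)] (Masur \cite{Ma}, Veech \cite{Ve}) Almost every IET is ergodic. The normalised induction on $\mathfrak R\times\Lambda$ is conservative and ergodic. In particular, almost every orbit visits every non-empty open set.
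\end{enumerate}

\subsection{Special flows}
Let $T$ be an ergodic automorphism of a standard probability space $(X,\mu)$, and let $f>0$ be integrable. Put $S_Nf=\sum_{0\le k<N}f\circ T^k$. The special flow $T^f=\{T^f_t\}$ moves points of $X^f=\{(x,s):0\le s<f(x)\}$ upwards at unit speed, with $(x,f(x))$ identified with $(Tx,0)$. It is ergodic for the measure $d\mu\,ds$, whose normalisation plays no role. A real number $\xi$ is an eigenvalue of $T^f$ if and only if
\begin{equation}\label{eq:coh}
\chi\circ T=e^{i\xi f}\chi\quad\text{for some measurable $\chi$ with }|\chi|=1 .
\end{equation}

We call $(q_n)$ a \emph{rigidity sequence} if $\chi\circ T^{q_n}\to\chi$ in $L^2$ for all $\chi\in L^2(\mu)$. Approximation by simple functions then gives convergence in measure for every measurable $\chi$ with values in a separable metric space. Multiples $(mq_n)$ of a rigidity sequence are rigidity sequences. On an interval or a circle, rigidity holds whenever the distance from $T^{q_n}x$ to $x$ tends to $0$ in measure. By \eqref{eq:coh}, every eigenvalue $\xi$ and every rigidity sequence satisfy
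\begin{equation}\label{eq:eig}
e^{i\xi S_{q_n}f}\to1\quad\text{in measure.}
\end{equation}

\section{A criterion for spectral disjointness}\label{sec:crit}

\subsection{Weak limits and second moments}
Let $T$, $f$ be as above and let $\sigma$ be the maximal spectral type of $T^f$. For a probability measure $P$ on $\R$ put $\hat P(\xi)=\int e^{-it\xi}\,dP(t)$. The first lemma is a version of a theorem of Fr\k{a}czek and Lema\'nczyk \cite{FL05}. We include a proof.

\begin{lemma}\label{lem:limit}
Let $(q_n)$ be a rigidity sequence and let $t_n\in\R$. Suppose that $Y_n=S_{q_n}f-t_n$ converges in distribution to a probability measure $P$. Then
\[
\int e^{it_n\xi}\,d\nu(\xi)\to\int\hat P\,d\nu\qquad\text{for every finite measure }\nu\ll\sigma .
\]
\end{lemma}

\begin{proof}
We must show that $\langle U_{t_n}F,F\rangle\to\int\langle U_{-t}F,F\rangle\,dP(t)$ for $F\in L^2(X^f)$. It suffices to do so on a dense set. Averaging bounded functions over a short time, we may assume that $F$ is bounded and that $F_x(t):=F(T^f_t(x,0))$ is continuous in $t$. We have
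\[
F(T^f_{t_n}(x,s))=F_{T^{q_n}x}\big(s-Y_n(x)\big).
\]
The map $x\mapsto F_x$ is measurable with values in the separable space $C(\R)$, with locally uniform convergence. By rigidity and the tightness of $(Y_n)$, replacing $T^{q_n}x$ by $x$ on the right causes an error that tends to $0$ in measure on $X^f$. Hence
\[
\langle U_{t_n}F,F\rangle=\int H_x(Y_n(x))\,d\mu(x)+o(1),\qquad
H_x(t):=\int_0^{f(x)}F_x(s-t)\overline{F_x(s)}\,ds .
\]
Since $\int H_x(t)\,d\mu(x)=\langle U_{-t}F,F\rangle$, it remains to prove that
\begin{equation}\label{eq:indep}
\int H_x(Y_n(x))\,d\mu(x)\to\iint H_x(t)\,dP(t)\,d\mu(x).
\end{equation}

We have $|H_x|\le\|F\|_\infty^2f(x)$. By tightness, a continuous cut-off in $t$ changes both sides of \eqref{eq:indep} arbitrarily little, uniformly in $n$. After the cut-off, $x\mapsto H_x$ is an integrable function with values in $C_0(\R)$, so it is an $L^1$ limit of simple functions. Thus we may assume that $H_x(t)=\one_E(x)\phi(t)$ with $\phi\in C_0(\R)$.

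Now $Y_n\circ T-Y_n=f\circ T^{q_n}-f\to0$ in measure, and $\phi$ is bounded and uniformly continuous. So every weak limit point of $\phi(Y_n)$ in $L^2(\mu)$ is $T$-invariant. By ergodicity it is the constant $\lim\int\phi(Y_n)\,d\mu=\int\phi\,dP$. This proves \eqref{eq:indep}.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $(q_n)$ be a rigidity sequence and let $t_n\in\R$. Suppose that for $m\in\{K,L\}$ there are real functions $Z_{n,m}$ on $X$ such that
\begin{enumerate}
\item[(a)] $\frac1mS_{mq_n}f-t_n-Z_{n,m}\to0$ in measure;
\item[(b)] $\sup_n\int e^{c|Z_{n,m}|}\,d\mu<\infty$ for some $c>0$;
\item[(c)] $\liminf_n\big(\|Z_{n,K}\|_2^2-\|Z_{n,L}\|_2^2\big)>0$.
\end{enumerate}
Then the continuous parts of $\sigma^{(K)}$ and $\sigma^{(L)}$ are mutually singular. In particular, if $T^f$ is weakly mixing, then $\{T^f_{Kt}\}$ and $\{T^f_{Lt}\}$ are spectrally disjoint.
\end{proposition}

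\begin{proof}
By (b) we may pass to a subsequence along which $Z_{n,m}$ converges in distribution to some $P_m$, for both values of $m$. Also by (b), the second moments converge and $P_m$ has a finite exponential moment, so $\hat P_m$ is real analytic. By (c), $P_K\ne P_L$. Thus $\hat P_K-\hat P_L$ has only countably many zeros.

By (a), $S_{mq_n}f-mt_n$ converges in distribution to the measure with Fourier transform $\hat P_m(m\xi)$. Apply Lemma~\ref{lem:limit} to $(mq_n)$ and $(mt_n)$, and change the variable from $m\xi$ to $\xi$. This gives
\[
\int e^{it_n\xi}\,d\nu(\xi)\to\int\hat P_m\,d\nu\qquad\text{for every finite }\nu\ll\sigma^{(m)} .
\]
Suppose that $\nu\ll\sigma^{(K)}$ and $\nu\ll\sigma^{(L)}$. Applying this convergence to the restrictions of $\nu$ to Borel sets, we find that $\hat P_K=\hat P_L$ holds $\nu$-almost everywhere. Hence $\nu$ is purely atomic.
\end{proof}

\subsection{Birkhoff sums of the sawtooth}
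The function $\psi(y)=\{y\}-\frac12$ on $\T$ has mean $0$ and variation $2$. The next lemma supplies condition (c) in all our applications.

\begin{lemma}\label{lem:saw}
Let $p/q$ be a reduced fraction and let $q\theta=p+\delta$, where $\gamma:=q|\delta|<\frac1{8L}$. Let
\[
\varphi=u\psi+v\psi(\cdot-b),\qquad\text{where }u,v\in\R\text{ and }\dist(qb,\Z)\ge\tfrac14,
\]
and put $\Phi=S_q^\theta\varphi$. Then:
\begin{enumerate}
\item[(i)] $|\frac1mS^\theta_{mq}\varphi|\le2(|u|+|v|)$ for all $m\in\N$;
\item[(ii)] for $0\le j<L$ there are disjoint sets $E_j,E_j'\subset\T$, each of measure $j\gamma$, with
\[
\Phi(\cdot+j|\delta|)-\Phi=(u+v)j\gamma-u\one_{E_j}-v\one_{E_j'};
\]
\item[(iii)] for $1\le K<L$,
\[
\big\|\tfrac1KS^\theta_{Kq}\varphi\big\|_2^2-\big\|\tfrac1LS^\theta_{Lq}\varphi\big\|_2^2\ge(u^2+v^2)\,\gamma/8 .
\]
\end{enumerate}
\end{lemma}

If $v=0$, the condition on $b$ is immaterial.

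\begin{proof}
Put $\Phi_j=\Phi(\cdot+j\delta)$, so that $S^\theta_{mq}\varphi=\Phi_0+\dots+\Phi_{m-1}$. Then (i) follows from \eqref{eq:DK}.

For (ii), let $t=j|\delta|$. On $\T$ we have $\psi(\cdot+t)-\psi=t-\one_{[-t,0)}$. Sum this identity along $q$ steps of the rotation. We obtain the stated formula with
\[
E_j=\bigcup_{0\le k<q}\big([-t,0)-k\theta\big),\qquad E_j'=E_j+b,
\]
provided that the $2q$ arcs involved are disjoint. The arc $[-t,0)-k\theta$ lies within distance $(j+1)|\delta|<\frac1{8q}$ of the point $-kp/q$. The $2q$ points $-kp/q$ and $b-kp/q$ are at mutual distances at least $\frac1{4q}$. So the arcs are disjoint.

For (iii), let $0\le j,k<L$. By (ii) and translation invariance, $\|\Phi_j-\Phi_k\|_2^2$ is the variance of $u\one_{E_r}+v\one_{E_r'}$ with $r=|j-k|$. That is,
\[
\|\Phi_j-\Phi_k\|_2^2=(u^2+v^2)\gamma|j-k|-(u+v)^2\gamma^2|j-k|^2 .
\]
Over $0\le j,k<m$, the sum of $|j-k|$ is $m(m^2-1)/3$ and the sum of $|j-k|^2$ is $m^2(m^2-1)/6$. All the $\Phi_j$ have the same norm, so for $m\le L$
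\begin{align*}
\Big\|\frac1m\sum_{j<m}\Phi_j\Big\|_2^2
&=\|\Phi\|_2^2-\frac1{2m^2}\sum_{j,k<m}\|\Phi_j-\Phi_k\|_2^2\\
&=\|\Phi\|_2^2-(u^2+v^2)\frac\gamma6\Big(m-\frac1m\Big)+(u+v)^2\frac{\gamma^2}{12}(m^2-1).
\end{align*}
The term $\|\Phi\|_2^2$ cancels when we subtract the cases $m=K$ and $m=L$. Since $(u+v)^2\le2(u^2+v^2)$ and $\gamma(K+L)<\frac14$, the difference is at least
\[
(u^2+v^2)\frac\gamma6(L-K)\big(1-\gamma(K+L)\big)\ge(u^2+v^2)\frac\gamma8 .\qedhere
\]
\end{proof}

\section{Flows over rotations with a logarithmic singularity}\label{sec:log}

In this section $S_N=S_N^\alpha$ and $\ell(y)=\log|2\sin\pi y|$.

\subsection{The logarithm as a conjugate function}

\begin{lemma}\label{lem:conj}
Let $N\in\N$ and suppose that $|S_N\psi|\le M$. Then:
\begin{enumerate}
\item[(i)] $\|S_N\ell\|_2=\pi\|S_N\psi\|_2$;
\item[(ii)] $\int_\T e^{|S_N\ell|/(3M)}\le4$;
\item[(iii)] $\int_\T e^{-i\eta S_N\ell}\,e^{\pi\eta S_N\psi}=1$ for every $\eta\in\R$.
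\end{enumerate}
\end{lemma}

\begin{proof}
For $0<y<1$ we have $\log(1-e^{2\pi iy})=\ell(y)+i\pi\psi(y)$. Hence the holomorphic function
\[
G(z)=\sum_{0\le k<N}\log(1-e^{2\pi ik\alpha}z),\qquad|z|<1,
\]
has boundary values $S_N\ell+i\pi S_N\psi$. Its Taylor coefficients are square summable and $G(0)=0$. Therefore $\int_\T(S_N\ell+i\pi S_N\psi)^2=0$, and the real part of this equality is (i).

The function $\operatorname{Im}G$ is the Poisson integral of $\pi S_N\psi$, so $|\operatorname{Im}G|\le\pi M$. For $s=\pm\frac1{3M}$ it follows that
\[
\operatorname{Re}e^{sG}=e^{s\operatorname{Re}G}\cos(s\operatorname{Im}G)\ge\tfrac12e^{s\operatorname{Re}G}.
\]
The left side has mean $1$ on each circle $|z|=r<1$. By Fatou's lemma $\int_\T e^{sS_N\ell}\le2$, which gives (ii).

Finally, $e^{-i\eta G}$ is bounded and holomorphic and equals $1$ at the origin. Its mean value property is (iii).
\end{proof}

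\subsection{Spectral disjointness}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Fix $K<L$. Choose an integer $k\ge8L$ that occurs infinitely often as a partial quotient of $\alpha$. By \eqref{eq:cf}, there is a subsequence $p_n/q_n$ of the convergents such that
\[
\frac1{k+2}<\gamma_n:=q_n|q_n\alpha-p_n|<\frac1{8L}.
\]
The sequence $(q_n)$ is a rigidity sequence. Lemma~\ref{lem:saw} applies with $\theta=\alpha$ and $\varphi=\psi$.

\emph{The regular part.} Write $f=-C\ell+g_1$, where
\[
g_1(y)=g(y)+C\log\frac{2\sin\pi y}{y(1-y)} .
\]
The last term is smooth on $[0,1]$ and takes equal values at the endpoints. So $g_1$ is absolutely continuous on $\T$. Put $t_n=q_n\int g_1$. It is classical (see \cite{He}) that
\begin{equation}\label{eq:ac}
S_{q_n}g_1-t_n\to0\quad\text{uniformly.}
\end{equation}
To see this, approximate $g_1'$ in $L^1$ by trigonometric polynomials. This gives $g_1-\int g_1=Q(\cdot+\alpha)-Q+r$, where $Q$ is a trigonometric polynomial and $r$ has mean zero and arbitrarily small variation. Now use $Q(\cdot+q_n\alpha)-Q\to0$ and apply \eqref{eq:DK} to $r$.

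\emph{The criterion.} Let $Z_{n,m}=-\frac CmS_{mq_n}\ell$. Condition (a) of Proposition~\ref{prop:crit} follows from \eqref{eq:ac}. Since $|S_{mq_n}\psi|\le2m$, condition (b) follows from Lemma~\ref{lem:conj}(ii). By Lemma~\ref{lem:conj}(i) and Lemma~\ref{lem:saw}(iii),
\[
\|Z_{n,K}\|_2^2-\|Z_{n,L}\|_2^2\ge C^2\pi^2\gamma_n/8,
\]
which gives (c).

\emph{Weak mixing.} Let $\xi$ be an eigenvalue, and put $\eta=C\xi$ and $\Psi_n=S_{q_n}\psi$. By \eqref{eq:eig} and \eqref{eq:ac}, $e^{-i\eta S_{q_n}\ell}-e^{-i\xi t_n}\to0$ in measure. As $|\Psi_n|\le2$, Lemma~\ref{lem:conj}(iii) shows that $\int e^{\pi\eta\Psi_n}\to1$. On the other hand, $\int\Psi_n=0$, and $e^t-1-t$ is at least a positive multiple of $t^2$ on any bounded interval. So, for some $c>0$ independent of $n$,
\[
\int_\T e^{\pi\eta\Psi_n}-1\ge c\,\eta^2\|\Psi_n\|_2^2\ge c\,\eta^2\gamma_n/8 .
\]
The last step is Lemma~\ref{lem:saw}(iii) with $K=1$. Hence $\xi=0$, and Proposition~\ref{prop:crit} completes the proof.
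\end{proof}

\section{Flows over interval exchanges}\label{sec:iet}

\subsection{Inducing to an approximate rotation}\label{sec:induce}
Take $\hat\pi$ from (R3), and number its intervals $1,\dots,d$ from left to right.

\begin{lemma}\label{lem:rv}
There is $M>0$ such that almost every IET $T$ in $\mathfrak R\times\Lambda$ is ergodic and has the following property. For every non-empty open $O\subset\Lambda$, some first return map as in \textup{(R1)} has permutation $\hat\pi$, normalised lengths in $O$, and return times satisfying $h_a\le Mh_1$ for all $a$.
\end{lemma}

\begin{proof}
Choose a path from some $\pi'$ to $\hat\pi$ with a positive matrix $B$. Let $M$ be the largest entry of $B$. The set of pairs $(\pi',\lambda')$ with $\lambda'$ proportional to a vector in $BO$ is open and non-empty. By (R4) the orbit of $T$ visits this set, with some return times $h_1',\dots,h_d'$. By (R2) it then follows the path and reaches $\hat\pi$ with normalised lengths in $O$. The new return times all lie between $\sum_ah'_a$ and $M\sum_ah'_a$.
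\end{proof}

Fix such a $T$, and consider a first return map with permutation $\hat\pi$ on $J=J_1\cup\dots\cup J_d$. Put
\[
w=|J|+\sum_{1<a<d}|J_a|,\qquad\ep=\frac{w-|J|}w,\qquad\theta=\frac{|J|-|J_1|}w .
\]
Then $J_1=wA$ and $J_d=wD$, where
\[
A=[0,1-\theta-\ep),\qquad D=[1-\theta,1-\ep).
\]
Since $J_1$ is moved to the last place and $J_d$ to the first,
\begin{equation}\label{eq:rot}
T^{h_1}(wy)=w(y+\theta)\quad(y\in A),\qquad T^{h_d}(wy)=w(y+\theta-1)\quad(y\in D).
\end{equation}
So in the coordinate $y$, the return map agrees on $A\cup D$ with the rotation of $\T$ by $\theta$. The rest of $\T$ has measure $2\ep$.

Fix $L\ge2$ and put $\gamma=\frac1{10L}$. The numbers $\theta$ and $\ep$ depend continuously on the normalised lengths, and each $\theta\in(0,\frac12)$ occurs with arbitrarily small $\ep$. (For $d=2$ we have $\ep=0$.) By Lemma~\ref{lem:rv}, for every large $n$ we can choose $J$ so that
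\begin{equation}\label{eq:choice}
n\theta=1+\delta,\qquad|n\delta-\gamma|<\frac1n,\qquad\ep<\frac1{n^2}.
\end{equation}
From now on these objects depend on $n$, although we usually omit the index. Limits are taken as $n\to\infty$. Note that $\theta$ and $\delta$ are positive and $O(1/n)$.

Let $W=\bigcup_{0\le j<h_1}T^jJ_1$. We have $|W|=wh_1(1-\theta-\ep)\le1$, and the other towers have total measure at most $Mwh_1\theta$. Hence
\[
|W|\to1\qquad\text{and}\qquad wh_1\to1 .
\]
Define $\tau:[0,1)\to\T$ by $\tau(T^j(wy))=y$ for $y\in A$ and $0\le j<h_1$, and by $\tau=0$ outside $W$. On $W$, the map $\tau$ sends Lebesgue measure to $wh_1$ times Lebesgue measure on $A$. Therefore
\begin{equation}\label{eq:tv}
\tau_*\mathrm{Leb}-\mathrm{Leb}\to0\quad\text{in total variation.}
\end{equation}

\subsection{The position of the jump}
Let $X_n=\{\beta\in W:\dist(n\tau(\beta),\Z)\ge\frac14\}$. Cut each level of $W$ into intervals of length $w/n$ and one shorter remainder. The remainders have total measure at most $wh_1/n\to0$, and $X_n$ occupies exactly half of each full interval. It follows that $|X_n\cap E|\to|E|/2$ for every interval $E$, and hence for every measurable $E$. In particular, for each $n_0$, the set of points lying in no $X_n$ with $n\ge n_0$ is null.

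So almost every $\beta$ lies in infinitely many $X_n$, for every $L\ge2$. This condition does not involve the roof function. Fix such a $\beta$. For a given $L$, consider only those $n$ for which $\beta\in X_n$, and put $b=\tau(\beta)\in A$.

Both kinds of roof function in Theorem~\ref{thm:iet} can be written as
\[
f(x)=\kappa x+\omega\one_{[\beta,1)}(x)+f_0(x),
\]
where $f_0$ is constant on each exchanged interval. In case (i) we have $\kappa=0\ne\omega$. In case (ii) we have $\kappa\ne0=\omega$, and any $\beta$ as above will do.

\subsection{The values of the cocycle}
Set
\[
\varphi=u\psi+v\psi(\cdot-b),\qquad u=\kappa wh_1+\omega,\quad v=-\omega,\qquad q_n=(n-1)h_1+h_d .
\]

\begin{lemma}\label{lem:model}
The sequence $(q_n)$ is a rigidity sequence for $T$. There are $t_n\in\R$ such that, for $1\le m\le L$,
\[
S_{mq_n}f-mt_n-(S^\theta_{mn}\varphi)\circ\tau\to0\quad\text{in measure.}
\]
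\end{lemma}

\begin{proof}
Let $\tilde f(y)$ be $S_{h_1}f(wy)$ for $y\in A$, and $S_{h_d}f(wy)$ for $y\in D$. On each level $f$ is affine with slope $\kappa$, apart from the jump on the one level of $W$ that contains $\beta$. So on $A$ we have
\[
\tilde f(y)=\kappa wh_1y+\omega\one_{[b,1)}(y)+\mathrm{const}.
\]
On $D$, which has length $O(1/n)$, the function $\tilde f$ is affine with slope $\kappa wh_d=O(1)$. Since $\psi-\psi(\cdot-b)=\one_{[b,1)}-(1-b)$, there are constants $c',c''$ such that
\begin{equation}\label{eq:roof}
\tilde f=\varphi+c'\ \text{ on }A,\qquad\tilde f=\varphi+c''+O(1/n)\ \text{ on }D .
\end{equation}
Put $t_n=(n-1)c'+c''$.

Let $\Omega$ be the set of $y\in A$ such that
\[
[y,y+L\delta]\subset A\setminus\{b\}\qquad\text{and}\qquad\{y+k\theta\}\in A\cup D\ \text{ for }0\le k<Ln .
\]
By \eqref{eq:choice}, $|\T\setminus\Omega|\le\theta+\ep+2L\delta+2Ln\ep\to0$.

Let $y\in\Omega$ and $m\le L$. By \eqref{eq:rot}, the first $mn$ returns of $wy$ to $J$ follow the rotation by $\theta$. A step wraps around the circle exactly when it starts in $D$. We have $y+mn\theta=m+(y+m\delta)$ with $y+m\delta\in A$. So exactly $m$ of these steps start in $D$, and $m(n-1)$ start in $A$. Together they take $mq_n$ iterates of $T$. Using \eqref{eq:roof}, we get
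\[
T^{mq_n}(wy)=w(y+m\delta),\qquad S_{mq_n}f(wy)=mt_n+S^\theta_{mn}\varphi(y)+O(1/n).
\]

Now let $x=T^j(wy)$ with $0\le j<h_1$. The segment $[wy,w(y+m\delta)]$ lies in $J_1$, and it moves up the tower $W$ by translations without meeting $\beta$. Hence $T^{mq_n}x=x+wm\delta$. By the cocycle identity,
\[
S_{mq_n}f(x)-S_{mq_n}f(wy)=S_jf\big(w(y+m\delta)\big)-S_jf(wy)=\kappa jwm\delta=O(1/n).
\]
These points $x$ form the set $W\cap\tau^{-1}\Omega$, whose measure tends to $1$. Both assertions follow.
\end{proof}

\subsection{Spectral disjointness}

\begin{proof}[Proof of Theorem~\ref{thm:iet}]
Fix $K<L$. For large $n$, Lemma~\ref{lem:saw} applies to $\varphi$ with $p/q=1/n$. Indeed, $n\delta\to\gamma<\frac1{8L}$, and $\dist(nb,\Z)\ge\frac14$ because $\beta\in X_n$.

\emph{The criterion.} Let $Z_{n,m}=\frac1m(S^\theta_{mn}\varphi)\circ\tau$. Condition (a) of Proposition~\ref{prop:crit} is Lemma~\ref{lem:model}. The functions $Z_{n,m}$ are uniformly bounded by Lemma~\ref{lem:saw}(i), which gives (b). By \eqref{eq:tv} and Lemma~\ref{lem:saw}(iii),
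\[
\liminf_n\big(\|Z_{n,K}\|_2^2-\|Z_{n,L}\|_2^2\big)\ge\big((\kappa+\omega)^2+\omega^2\big)\gamma/8>0,
\]
which gives (c). So the continuous parts of $\sigma^{(K)}$ and $\sigma^{(L)}$ are mutually singular. Thus the two rescalings are spectrally disjoint if and only if $T^f$ is weakly mixing.

\emph{Eigenvalues.} Let $\xi$ be an eigenvalue of $T^f$, and put $\Phi=S_n^\theta\varphi$. By \eqref{eq:eig}, $e^{i\xi(S_{2q_n}f-2S_{q_n}f)}\to1$ in measure. Lemma~\ref{lem:model} with $m=1,2$, together with \eqref{eq:tv}, turns this into
\[
e^{i\xi(\Phi(\cdot+\delta)-\Phi)}\to1\quad\text{in measure on }\T .
\]
By Lemma~\ref{lem:saw}(ii), $\Phi(\cdot+\delta)-\Phi$ equals $\kappa\gamma+o(1)$ on a set of measure $1-2n\delta$. It equals $\kappa\gamma+\omega+o(1)$ on a set of measure $n\delta$. Both measures have positive limits, so $e^{i\xi\kappa\gamma}=e^{i\xi\omega}=1$. This holds with $\gamma=\frac1{10L}$ for every $L\ge2$. Therefore
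\[
\xi\kappa=0\qquad\text{and}\qquad\xi\omega\in2\pi\Z .
\]
In case (ii) we get $\xi=0$. The flow is weakly mixing, and (ii) is proved.

In case (i), all eigenvalues of all the flows $T^{f+c}$ lie in the countable set $\frac{2\pi}\omega\Z$. Suppose that $\xi\ne0$ is an eigenvalue for two constants $c_1$ and $c_2$. The quotient of the two solutions of \eqref{eq:coh} is an eigenfunction of $T$ with eigenvalue $e^{i\xi(c_1-c_2)}$. Since $T$ has only countably many eigenvalues, each $\xi\ne0$ occurs for only countably many $c$. Hence $T^{f+c}$ is weakly mixing for all but countably many $c$.

Finally, identify a step function $f$ with its vector of values. The set of $f$ for which $T^f$ is not weakly mixing is Lebesgue measurable, being the projection of the Borel set of triples $(f,\xi,\chi)$, with $\xi\ne0$ and $\chi\in L^2$, that satisfy \eqref{eq:coh}. It meets every line $\{f+c\}$ in a countable set, so it is null by Fubini's theorem. The same argument applies when jumps are allowed only at some of the endpoints of the exchanged intervals, or at none of them. This proves (i).
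\end{proof}

\end{document}
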